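\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\hp}{\hat p}
\newcommand{\hr}{\hat r}

\title{A $2$-approximation, and slightly better, for precedence constrained single machine scheduling with release dates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial time $2$-approximation algorithm for $1|r_j,prec|\sum w_jC_j$. The best earlier ratio was $2+\epsilon$. We also show that a $(2-\epsilon)$-approximation for the case without release dates yields a $(2-\Omega(\epsilon))$-approximation for the general case. Hence the constant $2$ can be improved for both problems or for neither, and a randomized algorithm achieves ratio $2-\Omega(1/\sqrt{\log n})$ for $n$ jobs.
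\end{abstract}

\section{Introduction}

This paper is about the scheduling problem written $1|r_j,prec|\sum w_jC_j$ in the three-field notation of~\cite{GLLR}. There is one machine and a set $J$ of $n$ jobs with a partial order $\prec$. Job $j$ comes with three nonnegative integers: its processing time $p_j$, release time $r_j$ and weight $w_j$. A schedule puts the jobs in a sequence that extends $\prec$ and assigns start times $S_j\ge r_j$ such that each job $j$ completes, at time $C_j=S_j+p_j$, no later than the next one starts. Its cost is $\sum_j w_jC_j$, and $\OPT$ denotes the minimum cost. An $\alpha$-approximation algorithm runs in polynomial time and returns a schedule of (expected) cost at most $\alpha\OPT$.

Without release times, ratio $2$ has been known since the 1990s and can be obtained in many ways~\cite{CM,CH,HSSW,MQW,Schulz}. Bansal and Khot~\cite{BK} proved that no smaller constant is possible if a strengthened form of the unique games conjecture holds. The problem without release times is a special case of weighted vertex cover~\cite{AM,CS}, so vertex cover algorithms push the ratio below $2$ by a term that vanishes as $n$ grows. With release times, the ratio went down from $3$~\cite{HSSW,Schulz} to $e+\epsilon$~\cite{SS}, to $2.542$~\cite{Skutella}, and finally to $2+\epsilon$ in the work of Sitters and Yang~\cite{SY}. Their running time is exponential in $1/\epsilon$. J\"ager and Warode~\cite{JW} point out that no algorithm with ratio exactly $2$ is known to handle release times. (Hall et al.~\cite{HSSW} reach ratio $2$ when preemption is allowed.)

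Here we give such an algorithm (Theorem~\ref{th:two}). Its ratio is the best possible constant under the hypothesis of Bansal and Khot. We then prove, without any hypothesis, that a $(2-\epsilon)$-approximation for $1|prec|\sum w_jC_j$ can be turned into a $(2-\epsilon/11000)$-approximation for $1|r_j,prec|\sum w_jC_j$, where $\epsilon$ may depend on $n$ (Theorem~\ref{th:transfer}). This gives ratio $2-\Omega(\log\log n/\log n)$ deterministically and $2-\Omega(1/\sqrt{\log n})$ with randomization (Corollary~\ref{cor:vc}). The running times are polynomials of very high degree.

We start from the approach of~\cite{SY}. List scheduling in order of LP-values is spoiled only by \emph{early} jobs, whose start time is small compared with their length. Sitters and Yang cut the instance into pieces with few early jobs, guess those jobs and their rounded start times, and adjust the release times to the guess. The cutting and the rounding each lose a factor $1+\epsilon$. Our main observation is that a guessed job is also a source of profit. An unknown job is charged twice its length in the analysis, but a job that is known to be early can be charged less, and every later job benefits (Section~\ref{sec:pinned}). A cut next to an early job costs only a constant times the profit made on that job. So if we cut at one out of every $K$ early jobs, for a large absolute constant $K$, then the profit pays for all cutting and rounding. The right cuts are found by a shortest path computation (Section~\ref{sec:decompose}). To get below $2$, we show that the analysis can be tight only on isolated blocks of jobs, and we order each block by an algorithm that ignores release times (Section~\ref{sec:below}).

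\section{List scheduling with pinned jobs}\label{sec:pinned}

For a set $U$ of jobs we write $p(U)=\sum_{j\in U}p_j$ and $r_{\min}(U)=\min_{j\in U}r_j$, and likewise for other job data. Throughout, $\gamma=1/32$. In this section the early jobs and their start times are part of the input.

\begin{definition}
A \emph{pinned instance} is an instance together with a set $F\subseteq J$ of \emph{pinned} jobs and a rational time $s_k$ for each $k\in F$. We require that $p_k>0$ and $0\le s_k\le 5p_k$, and that the open intervals $(s_k,s_k+p_k)$ are pairwise disjoint. The other jobs are \emph{free}. A schedule is \emph{admissible} if $S_k=s_k$ for every pinned job $k$ and $S_j\ge 2p_j$ for every free job $j$.
\end{definition}

Let $T$ be the union of the intervals $(s_k,s_k+p_k)$. We measure time with a clock that runs slightly slower during $T$:
\[
\psi(t)=t-\gamma\,|T\cap[0,t]|,
\]
where $|\cdot|$ denotes total length. The function $\psi$ is strictly increasing and $(1-\gamma)t\le\psi(t)\le t$. The \emph{discounted cost} of an admissible schedule is $\sum_j w_j\psi(C_j)$.

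\begin{definition}
A polynomial time algorithm is \emph{$\alpha$-good} if, for any pinned instance, it returns a schedule whose (expected) cost is at most $\alpha$ times the discounted cost of every admissible schedule. The returned schedule need not be admissible.
\end{definition}

Note that the algorithm pays the ordinary cost. The discount is the profit mentioned in the introduction.

First we raise the release times, as in~\cite{SY}. Go through the jobs in an order that extends $\prec$. Let $r'_j$ be the smallest number outside $T$ that is at least $r_j$, at least $r'_h$ for all $h\prec j$, and at least $s_j$ (if $j$ is pinned) or $2p_j$ (if $j$ is free). Put $\hr_j=\psi(r'_j)$. Further, put $\hp_j=(1-\gamma)p_j$ if $j$ is pinned and $\hp_j=p_j$ if $j$ is free. We use the following linear program.
\begin{align}
\text{(LP)}\quad\min\ &\sum_{j\in J}w_jy_j\nonumber\\
\text{s.t. }\ &y_j\ge \hr_j+\hp_j&&j\in J\label{lp:release}\\
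&y_h\le y_j&&h\prec j\label{lp:prec}\\
&y_k=\psi(s_k+p_k)&&k\in F\label{lp:pin}\\
&\sum_{j\in U}\hp_j\Bigl(y_j-\frac{\hp_j}{2}\Bigr)\ge \hp(U)\Bigl(\hr_{\min}(U)+\frac{\hp(U)}{2}\Bigr)&&\emptyset\ne U\subseteq J.\label{lp:set}
\end{align}
The constraints~\eqref{lp:set} are the inequalities of Queyranne~\cite{Queyranne} in the form with release times studied by Goemans~\cite{Goemans}. They can be separated in polynomial time~\cite{Goemans}, so (LP) can be solved in polynomial time.

\begin{lemma}\label{lem:relax}
Let $\sigma^*$ be an admissible schedule, with start times $S^*_j$ and completion times $C^*_j$. Then $r'_k=s_k$ for all $k\in F$, and $y_j=\psi(C^*_j)$ is a feasible solution of (LP).
\end{lemma}
\begin{proof}
No job of $\sigma^*$ starts in $T$. Induction along $\prec$ therefore gives $r'_j\le S^*_j$ for all $j$, and in particular $r'_k=s_k$ for $k\in F$. The interval $[\psi(S^*_j),\psi(C^*_j)]$ has length $\hp_j$, because pinned jobs run inside $T$ and free jobs run outside $T$. So these intervals form a schedule for the processing times $\hp_j$ and release times $\hr_j$. This gives \eqref{lp:release}--\eqref{lp:pin}. The left side of~\eqref{lp:set} is the integral of $t$ over the intervals of the jobs in $U$. They have total length $\hp(U)$ and lie in $[\hr_{\min}(U),\infty)$, so the integral is at least the right side.
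\end{proof}

If $r'_k\ne s_k$ for some $k\in F$, or if (LP) is infeasible, then there is no admissible schedule and our algorithms return an arbitrary schedule. From now on we assume that neither happens, and $y$ denotes an optimal solution of (LP).

The next lemma is the source of the profit. Although (LP) works with the shortened processing times $\hp_j$, it implies the usual bound for the true processing times $p_j$.

\begin{lemma}\label{lem:volume}
Let $\theta>0$ and let $U$ be a nonempty set with $y_{\max}(U)\le\theta$. Put
\[
D=\frac{1}{2\theta}\sum_{h\in U}\hp_h\Bigl(\theta-y_h+\frac{\hp_h}{2}\Bigr).
\]
Then $D\ge\gamma\,p(U\cap F)$ and $p(U)+D\le 2(\theta-\hr_{\min}(U))$.
\end{lemma}
\begin{proof}
All terms of $D$ are nonnegative. A pinned job $k\in U$ has $\hp_k\le y_k\le s_k+p_k\le 6p_k$. Since $\theta\ge y_k$, its term is
\[
\frac{\hp_k}{2}\Bigl(1-\frac{y_k-\hp_k/2}{\theta}\Bigr)\ \ge\ \frac{\hp_k^2}{4y_k}\ \ge\ \frac{(1-\gamma)^2}{24}\,p_k\ \ge\ \gamma p_k.
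\]
This proves the first inequality. It follows that $P=\hp(U)$ satisfies $p(U)\le P+D$.

If $P=0$ then $p(U)=D=0$, and the second inequality follows from~\eqref{lp:release}. If $P>0$ then~\eqref{lp:set} reads $P\theta-2\theta D\ge P(\hr_{\min}(U)+P/2)$, that is,
\[
P+\frac{4\theta D}{P}\le 2(\theta-\hr_{\min}(U)).
\]
In particular $P\le2\theta$. So the left side is at least $P+2D\ge p(U)+D$.
\end{proof}

As a consequence, every nonempty set $U$ satisfies
\begin{equation}\label{eq:volume}
p(U)\le 2(y_{\max}(U)-\hr_{\min}(U)).
\end{equation}
(If $y_{\max}(U)=0$ then both sides are zero by~\eqref{lp:release}.)

Call a list of the jobs \emph{proper} if it extends $\prec$ and every pinned job $k$ comes before all jobs $j$ with $r'_j>s_k$.

\bigskip
\noindent\textsc{Algorithm List Scheduling (LS):}\\
The input is a proper list. Whenever the machine is free at a time $t$ and some unscheduled job $j$ has $r'_j\le t$, start the first such job in the list.
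\bigskip

If $h\prec j$ then $r'_h\le r'_j$ and $h$ is before $j$ in the list, so LS respects the precedence constraints. The following lemma adapts the busy interval argument of~\cite{SY}. We need the constant in it to be smaller than $2$.

\begin{lemma}\label{lem:LS}
Let $\sigma$ be the schedule that LS produces from a proper list, and let $j\in J$. There is a set $U$ that contains $j$, contains no job that comes after $j$ in the list, and satisfies
\[
C^\sigma_j\le\tfrac85\,\hr_{\min}(U)+p(U).
\]
\end{lemma}
\begin{proof}
Let $U$ be the longest run of consecutive jobs of $\sigma$ that ends with $j$, has no idle time inside, and has no job that comes after $j$ in the list. If the run starts at time $t$ then $C^\sigma_j=t+p(U)$. We show that $t\le\frac32r'_{\min}(U)$. This is enough, since $\frac32r'_{\min}(U)\le\frac32\cdot\frac{32}{31}\hr_{\min}(U)\le\frac85\hr_{\min}(U)$.

If $t=0$, or if the machine is idle just before $t$, then $t\le r'_{\min}(U)$. Otherwise the job $k$ that precedes the run completes at time $t$ and comes after $j$ in the list. Let $s$ be its start time. LS chose $k$ while all jobs of $U$ were unscheduled, so $r'_{\min}(U)>s\ge r'_k$. If $k$ were pinned then $r'_j>s_k$, and $k$ would come before $j$ in a proper list. So $k$ is free. Hence $2p_k\le r'_k\le s$ and $t=s+p_k\le\frac32s\le\frac32r'_{\min}(U)$.
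\end{proof}

\medskip
\noindent\textsc{Algorithm Pinned:}
\begin{itemize}
\item[1)] Compute the release times $r'_j$ and solve (LP).
\item[2)] Sort the jobs by $y_j$. Break ties by $r'_j$, and remaining ties by a linear extension of $\prec$. Call the result the \emph{LP-list}.
\item[3)] Run LS on the LP-list.
\end{itemize}

\begin{theorem}\label{th:pinned}
The LP-list is proper and algorithm \textsc{Pinned} is $2$-good.
\end{theorem}
\begin{proof}
Both $y_j$ and $r'_j$ are nondecreasing along $\prec$, so the list extends $\prec$. Let $k$ be pinned and $r'_j>s_k=r'_k$. Since $r'_j\notin T$ we have $r'_j\ge s_k+p_k$. Hence $y_j\ge\hr_j\ge y_k$ by \eqref{lp:release} and \eqref{lp:pin}, and a tie is broken in favor of $k$. So the list is proper.

For any job $j$, the set $U$ of Lemma~\ref{lem:LS} has $y_{\max}(U)=y_j$. By~\eqref{eq:volume},
\[
C^\sigma_j\le\tfrac85\hr_{\min}(U)+2(y_j-\hr_{\min}(U))\le2y_j.
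\]
By Lemma~\ref{lem:relax}, $\sum_jw_jy_j$ is at most the discounted cost of any admissible schedule.
\end{proof}

\section{A decomposition theorem without loss}\label{sec:decompose}

We now reduce the general problem to pinned instances, at no cost in the ratio. Several ingredients are familiar. Decompositions along a geometric time scale are used in~\cite{Sitters,SY}. Selecting a heavy set of jobs for each time scale is as in Hall et al.~\cite{HSSW}, and averaging over $K$ ways to cut is the shifting technique~\cite{Baker}. What is new is that the cuts follow the early jobs of an optimal schedule, so that the discount can pay for them.

Let $q$ be the smallest positive integer with $2^q\ge r_{\max}(J)+3p(J)$. A set of jobs is \emph{initial} if it contains all predecessors of its jobs. We first compute a chain of initial sets between which the instance may be cut.

\begin{lemma}\label{lem:chain}
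One can compute in polynomial time initial sets $\emptyset=B_0\subseteq B_1\subseteq\dots\subseteq B_q=J$ such that, for $i=1,\dots,q$,
\begin{itemize}
\item[(i)] $r_j\le2^i$ for all $j\in B_i$, and $p(B_i\setminus B_{i-1})\le2^{i+1}$;
\item[(ii)] $w(J\setminus B_i)\le2\,w(\{j\notin B_{i-1}\mid C_j>2^i\})$ for the completion times $C_j$ of any schedule.
\end{itemize}
\end{lemma}
\begin{proof}
For $i=q$ both properties hold with $B_q=J$. For $1\le i<q$, take a variable $x_j\in[0,1]$ for each $j\notin B_{i-1}$ and minimize $\sum_jw_j(1-x_j)$ subject to
\[
\sum_jp_jx_j\le2^i,\qquad x_h\ge x_j\ \text{ if }h\prec j,\qquad x_j=0\ \text{ if }r_j>2^i.
\]
Let $B_i=B_{i-1}\cup\{j\mid x_j\ge1/2\}$. This set is initial and satisfies (i). Moreover, $w(J\setminus B_i)$ is at most twice the optimal value. Any schedule gives a feasible solution, with $x_j=1$ if $C_j\le2^i$ and $x_j=0$ otherwise. This proves (ii).
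\end{proof}

Put $L_0=0$ and $L_i=5\cdot2^i$ for $i\ge1$. For $a<b$ let $J_{ab}=B_b\setminus B_a$. Further, let $\delta=\gamma/2=1/64$ and $K=4000$.

A \emph{guess} for the pair $(a,b)$ consists of a set $F\subseteq J$ of at most $K+15$ jobs of positive length and a time $s_k\in[L_a,5p_k]$ for each $k\in F$. We require that $s_k-L_a$ is a multiple of $\delta p_k$ and that the intervals $(s_k,s_k+p_k)$ are disjoint. The empty set is always a guess. A guess defines a pinned instance on the jobs $J_{ab}\cup F$. The jobs of $J_{ab}$ keep their weights and their mutual precedence constraints, and get release time $\max\{r_j,L_a\}$. The jobs of $F\setminus J_{ab}$ are \emph{dummies}: they keep their processing time but have weight $0$, release time $0$ and no precedence constraints.

\bigskip
\noindent\textsc{Algorithm Decompose:}
\begin{itemize}
\item[1)] Compute $B_0,\dots,B_q$.
\item[2)] For all $0\le a<b\le q$ and every guess for $(a,b)$, run an $\alpha$-good algorithm on the pinned instance. Delete the dummies. Keep the order of the other jobs and start each as early as its release time $\max\{r_j,L_a\}$ and the previous job allow. Let $\sigma_{ab}$ be the cheapest schedule of $J_{ab}$ found in this way, and let $c(a,b)$ be its cost.
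\item[3)] Find $0=i_0<i_1<\dots<i_z=q$ that minimize $c(i_0,i_1)+\dots+c(i_{z-1},i_z)$. Return the union of the corresponding schedules.
\end{itemize}

There are at most $(321n+1)^{K+15}$ guesses per pair, $q$ is polynomial in the input size, and Step~3 is a shortest path problem. So the algorithm runs in polynomial time. The next lemma shows that the schedules in Step~3 do not overlap. As the sets $B_i$ are initial, their union is a feasible schedule.

\begin{lemma}
The schedule $\sigma_{ab}$ lies within $[L_a,L_b]$.
\end{lemma}
\begin{proof}
No job starts before $L_a$. By Lemma~\ref{lem:chain}(i), $p(J_{ab})\le2^{b+2}-2^{a+2}$, and all jobs of $J_{ab}$ are released by time $\max\{L_a,2^b\}$. The machine does not wait after that time. So the last job completes by
$\max\{5\cdot2^a,2^b\}+4\cdot2^b-4\cdot2^a\le5\cdot2^b$.
\end{proof}

\subsection{Analysis}

Fix an optimal schedule $\sigma^*$, with start times $S^*_j$ and completion times $C^*_j$. Call a job $k$ \emph{early} if $S^*_k<2p_k$. Then $p_k\ge1$ and $C^*_k<3p_k$. The \emph{level} $\ell(k)$ of an early job is the integer $i$ with
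\[
2^i/6<p_k\le2^i/3.
\]
Thus $2\le\ell(k)\le q$ and $C^*_k<2^{\ell(k)}$. There are at most four early jobs of any level $i$, since a fifth one would start after time $4\cdot2^i/6$, which is at least twice its length.

For $a<b$, let $F_{ab}$ be the set of early jobs $k$ with $L_a/2<p_k\le2^{b+1}$. Their levels satisfy $a<\ell(k)\le b+3$.

\begin{lemma}\label{lem:piece}
Suppose that $|F_{ab}|\le K+15$. For a job $j$, let $E_j$ be the total processing time of the jobs of $F_{ab}$ that do not come after $j$ in $\sigma^*$. Then the (expected) value of $c(a,b)$ is at most
\[
\alpha\sum_{j\in J_{ab}}w_j\,(C^*_j+L_a-\delta E_j).
\]
\end{lemma}
\begin{proof}
Let $F=F_{ab}$. Restrict $\sigma^*$ to $J_{ab}\cup F$ and delay all jobs by $L_a$. Then go through the jobs $k\in F$ from first to last. Delay $k$ and all later jobs by less than $\delta p_k$, so that $k$ starts at a time $s_k$ for which $s_k-L_a$ is a multiple of $\delta p_k$. The resulting schedule $\sigma'$ has $C'_j\le C^*_j+L_a+\delta E_j$.

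For $k\in F$ we have $E_k\le C^*_k<3p_k$, so
\[
s_k\le S^*_k+L_a+\delta E_k\le2p_k+2p_k+3\delta p_k\le5p_k.
\]
Hence $F$ and the times $s_k$ form a guess. A job $j\in J_{ab}\setminus F$ has $p_j\le2^{b+1}$ by Lemma~\ref{lem:chain}(i). So it is not early or it has $p_j\le L_a/2$, and in both cases $S'_j\ge2p_j$. Therefore $\sigma'$ is admissible for the pinned instance of this guess. Finally,
\[
\psi(C'_j)=C'_j-\gamma E_j\le C^*_j+L_a-\delta E_j.
\]
The dummies have weight $0$, and the clean-up in Step~2 delays no job. The bound now follows from the definition of an $\alpha$-good algorithm.
\end{proof}

In this bound, $L_a$ is the price of cutting and $\delta E_j$ is the profit. We compare both with the quantity
\[
\Lambda=\sum_{k\text{ early}}L_{\ell(k)}\,w(J\setminus B_{\ell(k)}).
\]

\begin{lemma}\label{lem:cuts}
There are indices $0=i_0<\dots<i_z=q$, called cuts, such that $|F_{ab}|\le K+15$ for any two consecutive cuts $a<b$, and
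\[
\sum_{\text{cuts }a}L_a\,w(J\setminus B_a)\le\Lambda/K.
\]
\end{lemma}
\begin{proof}
Number the early jobs in order of nondecreasing level, and split them into $K$ classes by their number modulo $K$. Choose a class that contributes at most $\Lambda/K$ to $\Lambda$. The cuts are $0$, $q$ and the levels of the jobs in this class. The cuts $0$ and $q$ add nothing to the sum, so the inequality holds.

Let $a<b$ be consecutive cuts. The early jobs with level strictly between $a$ and $b$ have consecutive numbers and avoid the chosen class, so there are at most $K-1$ of them. The levels $b,\dots,b+3$ contain at most $16$ early jobs.
\end{proof}

Fix these cuts. Each job $j$ lies in $J_{ab}$ for exactly one pair of consecutive cuts. Write $L(j)=L_a$, and let $E_j$ be defined with respect to this pair. By Lemma~\ref{lem:cuts},
\begin{equation}\label{eq:price}
\sum_jw_jL(j)\le\Lambda/K.
\end{equation}

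\begin{lemma}\label{lem:profit}
$\sum_jw_j\bigl(E_j+\frac32L(j)\bigr)\ge\Lambda/60$.
\end{lemma}
\begin{proof}
For an early job $k$ of level $i$, let $R_k=\{j\notin B_{i-1}\mid C^*_j>2^i\}$. Lemma~\ref{lem:chain}(ii) gives
\[
p_k\,w(R_k)\ge\frac{2^i}{6}\cdot\frac{w(J\setminus B_i)}{2}=\frac{L_i\,w(J\setminus B_i)}{60}.
\]
Summing over $k$ shows that $\sum_jw_jG_j\ge\Lambda/60$, where $G_j$ is the total processing time of the early jobs $k$ with $j\in R_k$. It remains to prove $G_j\le E_j+\frac32L(j)$.

Let $j\in J_{ab}$ for consecutive cuts $a<b$, and let $j\in R_k$. Then $k$ comes before $j$ in $\sigma^*$, because $C^*_k<2^{\ell(k)}<C^*_j$. Also $j\in B_b\setminus B_{\ell(k)-1}$, so $\ell(k)\le b$ and $p_k\le2^b/3$. If $p_k>L_a/2$ then $k\in F_{ab}$ and $k$ is counted in $E_j$. All early jobs with $p_k\le L_a/2$ complete by time $\frac32L_a$ in $\sigma^*$, so their total processing time is at most $\frac32L_a$.
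\end{proof}

\begin{theorem}\label{th:decomposition}
If there is an algorithm that is $\alpha$-good on pinned instances with at most $n$ jobs, then \textsc{Decompose} is an $\alpha$-approximation algorithm for instances of $1|r_j,prec|\sum w_jC_j$ with $n$ jobs.
\end{theorem}
\begin{proof}
All pinned instances in Step~2 have at most $n$ jobs. The cuts of Lemma~\ref{lem:cuts} are one of the choices in Step~3. By Lemma~\ref{lem:piece}, Lemma~\ref{lem:profit} and~\eqref{eq:price}, the (expected) cost of the returned schedule is at most
\[
\alpha\sum_jw_j\bigl(C^*_j+L(j)-\delta E_j\bigr)\le\alpha\Bigl(\OPT+\Bigl(1+\frac{3\delta}{2}\Bigr)\frac{\Lambda}{K}-\frac{\delta\Lambda}{60}\Bigr).
\]
This is at most $\alpha\OPT$, since $K\ge60/\delta+90=3930$.
\end{proof}

Theorems~\ref{th:pinned} and~\ref{th:decomposition} together give our first main result.

\begin{theorem}\label{th:two}
There is a deterministic polynomial time $2$-approximation algorithm for $1|r_j,prec|\sum w_jC_j$.
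\end{theorem}

\section{Algorithm for ratios below 2}\label{sec:below}

Let $\mathcal A$ be a $(2-\epsilon)$-approximation algorithm for instances of $1|prec|\sum w_jC_j$ with at most $n$ jobs. In view of Theorem~\ref{th:decomposition}, we only have to improve the ratio for pinned instances. So we return to the setting of Section~\ref{sec:pinned}, where $y$ is an optimal solution of (LP). For $\theta\ge0$ define
\[
m(\theta)=p(\{h\mid y_h\le\theta\})\qquad\text{and}\qquad g(\theta)=2\theta-m(\theta).
\]
By~\eqref{eq:volume}, the \emph{slack} $g(\theta)$ is nonnegative. We compute two schedules. The first is good if the jobs have much slack, and the second is good if they have little.

\subsection{LP-values with little slack}

If $g(\theta)$ is small, then the jobs with LP-value moderately below or above $\theta$ have small total processing time.

\begin{lemma}\label{lem:slack}
For every $\theta>0$,
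\begin{itemize}
\item[(i)] $m(x\theta)\le3g(\theta)/(1-x)$ for $0\le x<1$;
\item[(ii)] every pinned job $k$ with $y_k\le\theta$ has $y_k\le192\,g(\theta)$;
\item[(iii)] $m(\frac32\theta)-m(\theta)\le9g(\theta)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $g=g(\theta)$ and $U=\{h\mid y_h\le\theta\}$. Let $D$ be as in Lemma~\ref{lem:volume}, with $D=0$ if $U$ is empty. That lemma gives
\[
\gamma\,p(U\cap F)\le D\le g.
\]
A job $h$ with $y_h\le x\theta$ contributes at least $(1-x)\hp_h/2\ge(1-x)p_h/3$ to $D$. This proves (i). For (ii), note that $y_k\le6p_k\le6g/\gamma$.

For (iii), suppose first that $g\ge\theta/8$. Then $m(\frac32\theta)-m(\theta)\le3\theta-(2\theta-g)\le9g$. Now suppose that $g<\theta/8$. Let $U'=\{h\mid\theta<y_h\le\frac32\theta\}$, $P=\hp(U)$ and $P'=\hp(U')$. We have $P\le2\theta$ and
\[
P=m(\theta)-\gamma\,p(U\cap F)\ge2\theta-2g\ge\tfrac74\theta.
\]
Constraint~\eqref{lp:set} for $U\cup U'$ implies $P\theta+\frac32P'\theta\ge\frac12(P+P')^2\ge\frac12P^2+PP'$. Hence
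\[
\tfrac14\theta P'\le(P-\tfrac32\theta)P'\le\tfrac12P(2\theta-P)\le2\theta g.
\]
So $P'\le8g$, and $p(U')\le\frac{32}{31}P'\le9g$.
\end{proof}

\subsection{Reordering blocks}

Call an LP-value $\theta\in\{y_j\mid j\in J\}$ \emph{tight} if $g(\theta)<\theta/300$. Tight values are positive. Let $\theta_1$ be the largest tight value, and let $\theta_{i+1}$ be the largest tight value that is at most $\frac23\theta_i$, for as long as such values exist. The \emph{blocks} are the sets
\[
Z_i=\{j\mid\tfrac23\theta_i<y_j\le\theta_i\}.
\]
They are disjoint intervals of the LP-list, and every job with a tight LP-value lies in one of them. Blocks contain only free jobs, by Lemma~\ref{lem:slack}(ii) and $192/300<2/3$.

\bigskip
\noindent\textsc{Algorithm Blocks:}
\begin{itemize}
\item[1)] Run \textsc{Pinned}. Let $\sigma_1$ be its schedule.
\item[2)] Apply $\mathcal A$ to each block, ignoring the release times. In the LP-list, rearrange each block in the order found by $\mathcal A$. Run LS on the new list and let $\sigma_2$ be its schedule.
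\item[3)] Return the cheaper of $\sigma_1$ and $\sigma_2$.
\end{itemize}

The new list extends $\prec$. No pinned job changes its position relative to any other job, so the new list is proper.

\subsection{The analysis}

Write $g_j=g(y_j)$. For a job $j$ in a block, let $Q_j$ be the total processing time of the jobs of this block up to and including $j$, in the order found by $\mathcal A$. For all other jobs let $Q_j=0$.

\begin{lemma}\label{lem:two-lists}
For every job $j$,
\[
C^{\sigma_1}_j\le2y_j-\tfrac15g_j\qquad\text{and}\qquad C^{\sigma_2}_j\le\tfrac85y_j+\tfrac15Q_j+420g_j.
\]
\end{lemma}
\begin{proof}
For either schedule, let $U$ be the set from Lemma~\ref{lem:LS} and let $\rho=\hr_{\min}(U)$. Then $j$ completes by time $\frac85\rho+p(U)$. We will bound $p(U)$ in two ways and combine the bounds with coefficients $\frac45$ and $\frac15$, which makes $\rho$ cancel.

For $\sigma_1$ we have $p(U)\le2(y_j-\rho)$ by~\eqref{eq:volume}, and also $p(U)\le m(y_j)=2y_j-g_j$. The combination is the first inequality.

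For $\sigma_2$, the definition of the blocks gives $y_{\max}(U)\le\frac32y_j$. If $y_j$ is not tight, then~\eqref{eq:volume} and $y_j\le300g_j$ yield
\[
C^{\sigma_2}_j\le2y_{\max}(U)\le3y_j\le\tfrac85y_j+420g_j.
\]
So let $y_j$ be tight, and let $j\in Z_i$. Apply~\eqref{eq:volume} to the jobs $h\in U$ with $y_h\le y_j$, and Lemma~\ref{lem:slack}(iii) to the rest of $U$. This gives
\begin{equation}\label{eq:first}
p(U)\le2(y_j-\rho)+9g_j.
\end{equation}
Next, Lemma~\ref{lem:slack}(i) shows that $m(\frac56\theta_i)\le18g(\theta_i)<\frac{18}{300}\theta_i$. On the other hand, $m(y_j)>y_j>\frac23\theta_i$ because $y_j$ is tight. Hence $y_j>\frac56\theta_i$, and so $\frac23\theta_i<\frac45y_j$. By Lemma~\ref{lem:slack}(i) again, the jobs that come before $Z_i$ in the list have total processing time $m(\frac23\theta_i)\le m(\frac45y_j)\le15g_j$. Therefore
\begin{equation}\label{eq:second}
p(U)\le Q_j+15g_j.
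\end{equation}
Combining \eqref{eq:first} and \eqref{eq:second} gives $C^{\sigma_2}_j\le\frac85y_j+\frac15Q_j+11g_j$.
\end{proof}

\begin{theorem}\label{th:transfer}
Let $\epsilon=\epsilon(n)\in(0,1]$. Suppose that $1|prec|\sum w_jC_j$ has an algorithm that is a $(2-\epsilon)$-approximation on instances with at most $n$ jobs. Then $1|r_j,prec|\sum w_jC_j$ has a $(2-\epsilon/11000)$-approximation algorithm. It is deterministic if the given algorithm is.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:decomposition} it is enough to show that \textsc{Blocks} is $(2-\epsilon/11000)$-good. Take an admissible schedule, with completion times $C^*_j$ and discounted cost $\Psi$. Then $\sum_jw_jy_j\le\Psi$ by Lemma~\ref{lem:relax}.

The jobs of a block $Z_i$ are free, so the clock $\psi$ preserves their lengths. The values $\psi(C^*_j)$, $j\in Z_i$, are therefore the completion times of a schedule for $Z_i$ without release times. Applying the guarantee of $\mathcal A$ to each block gives
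\[
\sum_jw_jQ_j\le(2-\epsilon)\Psi,
\]
in expectation if $\mathcal A$ is randomized. With $\Delta=\sum_jw_jg_j$, Lemma~\ref{lem:two-lists} bounds the (expected) costs of $\sigma_1$ and $\sigma_2$ by
\[
2\Psi-\Delta/5\qquad\text{and}\qquad(2-\epsilon/5)\Psi+420\Delta.
\]
Average these two bounds with coefficients $2100/2101$ and $1/2101$. Then $\Delta$ cancels, and the cheaper schedule costs at most $(2-\epsilon/10505)\Psi$.
\end{proof}

\begin{corollary}\label{cor:vc}
The problem $1|r_j,prec|\sum w_jC_j$ has a deterministic approximation algorithm with ratio $2-\Omega(\log\log n/\log n)$ and a randomized one with ratio $2-\Omega(1/\sqrt{\log n})$.
\end{corollary}
\begin{proof}
Correa and Schulz~\cite{CS} and Amb\"uhl and Mastrolilli~\cite{AM} associate with an instance of $1|prec|\sum w_jC_j$ a vertex-weighted graph on at most $N=n^2$ vertices, such that any $\alpha$-approximate vertex cover can be turned in polynomial time into an $\alpha$-approximate schedule. Bar-Yehuda and Even~\cite{BE} give a deterministic algorithm for weighted vertex cover with ratio $2-\Omega(\log\log N/\log N)$. Karakostas~\cite{Karakostas} gives a randomized algorithm for vertex cover with ratio $2-\Omega(1/\sqrt{\log N})$.

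The latter extends to weighted graphs in the usual way. If $W>0$ is the weight of a $2$-approximate cover, round the weights up to multiples of $W/N^2$, cap them at $3W$, and replace each vertex by one copy for each unit $W/N^2$ of its weight. This gives at most $3N^3$ vertices and loses a factor of at most $1+2/N$. Now apply Theorem~\ref{th:transfer}.
\end{proof}

\section{Conclusion and remarks}

\paragraph{Running time.}
Algorithm \textsc{Decompose} solves $O(q^2n^{4015})$ pinned instances, where $2^q$ is about the length of the time horizon. We chose the constants to keep the proofs short. A $2$-approximation with a practical running time remains to be found, and it probably needs a different way of dealing with early jobs.

\paragraph{Lower bounds.}
We do not prove that ratio $2-\epsilon$ is NP-hard. A proof of the standard unique games conjecture has been announced~\cite{OpenAI}, but the reduction of Bansal and Khot~\cite{BK} needs an additional expansion property, and we know of no proof of their hypothesis. Theorem~\ref{th:transfer} shows that release times play no role in this question. A constant ratio below $2$ is achievable for $1|r_j,prec|\sum w_jC_j$ if and only if one is achievable for $1|prec|\sum w_jC_j$.

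\paragraph{Special precedence constraints.}
Algorithm $\mathcal A$ is applied only to subsets of $J$ with the induced partial order. So Theorem~\ref{th:transfer} holds within any class of partial orders that is closed under taking induced suborders. For example, series-parallel instances without release times can be solved exactly~\cite{Lawler}, and hence they admit a constant ratio below $2$ when release times are added. See~\cite{AMMS} for further classes with ratio below $2$. We do not know whether the full ratio can be carried over, that is, whether an $\alpha$-approximation without release times always yields an $(\alpha+\epsilon)$-approximation with them.

\end{document}
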